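# Finite Words Suffice for Weak-Memory Verification and Robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conrado and Pavlogiannis recently proved a dichotomy for Release/Acquire and related memory models: one algorithm, given any finite-state concurrent program, either solves its Monadic Second-Order (MSO) reachability problem or finds that it is not reads-from robust. Their proof uses treewidth, Courcelle's theorem, and the Bojańczyk–Pilipczuk construction of optimal tree decompositions in MSO.

We give a short proof whose only external ingredient is the equivalence of MSO and automata on finite words. We replace Sequential Consistency (SC) by a weaker acyclicity condition, under which every read can be scheduled to see the latest write *of some thread*. Executions that satisfy the condition are words over a finite alphabet, and a smallest execution that violates it is a word with one extra edge. The same argument gives the observational form of the dichotomy. The encoding also shows, without complexity assumptions, that SC, TSO, PSO and Strong Release/Acquire are not MSO-definable.

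## 1 Introduction

Under Sequential Consistency, a finite-state concurrent program is a finite automaton, and its verification is decidable. Weak memory changes this, because a thread may read values that were overwritten arbitrarily long ago. Under Release/Acquire (RA), even state reachability is undecidable [1].

Robustness offers a way around this obstacle, since a program whose weak executions are all explained by SC can be analyzed under SC. Conrado and Pavlogiannis [9] introduced a permissive version, *reads-from (rf-) robustness*, which ignores the order in which writes reach memory. Their main theorem [9, Section 5.1] gives an algorithm that either solves state and MSO reachability for a program, or reports that the program is not rf-robust. It covers RA, Weak RA (WRA), and Strong RA (SRA) without read-modify-writes.

The natural approach would be to search for a smallest execution that is not SC. However, SC cannot be expressed in MSO once the order of writes is hidden. The proof in [9] therefore searches for an execution whose treewidth is just too large for SC. This requires expressing exact treewidth in MSO, through the theorems of Bojańczyk and Pilipczuk [3, 4], and then applying Courcelle's theorem [11]. *Is there an elementary property that can stand in for SC? Are tree decompositions needed at all?*

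### 1.1 Our Contributions

**1. A word encoding.** We call an execution *fresh* if it has no cycle made of program order, reads-from, and those from-read edges that are already determined by program order. SC executions are fresh, freshness is an MSO property by its definition, and fresh executions can be written as words (Section 3).

**2. A simple proof of the dichotomy.** Two satisfiability checks over finite words give the main theorem of [9] (Theorem 9). The first looks for an execution that is not fresh. If there is none, the second solves reachability. The complete proof consists of Lemmas 1, 2, 4, 5, 6 and 8. It includes the MSO-definability of the memory models and assumes no result of [9].

**3. Further consequences.** The lemma behind the dichotomy also gives its observational variant (Theorem 10). A pumping argument on the encoding removes the Orthogonal Vectors assumption from the non-definability theorem of [9] (Theorem 7). The main proof uses neither result.

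## 2 Concurrent Programs and Memory Models

This section recalls the setting of [9].

**General notation.** We write $R;S$ for composition, $R^{-1}$ for the inverse, and $R^?$, $R^+$, $R^*$ for the usual closures. The identity relation is $\mathsf{id}$, and $[X]$ is its restriction to $X$. The statements $\mathsf{irr}(R)$ and $\mathsf{acy}(R)$ say that $R$ is irreflexive and acyclic, respectively. The sets $\mathsf{Tid}$ of threads, $\mathsf{Reg}$ of registers and $\mathsf{Val}$ of values are finite.

### 2.1 Executions

**Events.** An event is labeled as a read $\mathtt r(t,x,v)$, a write $\mathtt w(t,x,v)$, or a read-modify-write (RMW) $\mathtt{rmw}(t,x,v,v')$, by thread $t$ on register $x$. We also allow finitely many *local* labels, which belong to a thread but access no register. The set of labels is $\mathsf{Lab}$. A *reader* is a read or an RMW, a *writer* is a write or an RMW, and $\mathsf{Wr}$ is the set of writers. The relation $R_{\rm loc}$ keeps the pairs of $R$ that access a common register.

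**Graphs.** A *graph* $G=\langle E,\mathsf{sb},\mathsf{rf}\rangle$ consists of a finite set of events and two relations.

- The events of each thread are totally ordered, and $\mathsf{sb}$ links each event to the next one in its thread.
- The relation $\mathsf{rf}$ links writers to readers with the same register and a matching value. Each RMW has exactly one $\mathsf{rf}$-predecessor, called its *source*, and each read has at most one.

An *rf-graph* is a graph in which every read has a source. Reads without a source are needed only for Section 5.2. We identify isomorphic graphs, and put $\mathsf{po}\triangleq\mathsf{sb}^+$ and $\mathsf{hb}\triangleq(\mathsf{po}\cup\mathsf{rf})^+$.

### 2.2 Memory Models

A *modification order* $\mathsf{mo}$ is a union of strict total orders, one on the writers of each register. It determines the from-read relation $\mathsf{fr}\triangleq(\mathsf{rf}^{-1};\mathsf{mo})\setminus\mathsf{id}$, where, as usual, an RMW is not related to itself. We name four axioms.

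- *Write coherence:* $\mathsf{irr}(\mathsf{mo};\mathsf{hb})$.
- *Read coherence:* $\mathsf{irr}(\mathsf{mo};\mathsf{hb};\mathsf{rf}^{-1})$.
- *Atomicity:* $\mathsf{irr}(\mathsf{mo};\mathsf{mo};\mathsf{rf}^{-1})$.
- *Weak atomicity:* distinct RMWs have distinct sources.

A graph is *consistent* in a model if some $\mathsf{mo}$ satisfies the axioms of that model.

| Model | Axioms |
|---|---|
| SC | $\mathsf{acy}(\mathsf{po}\cup\mathsf{rf}\cup\mathsf{mo}\cup\mathsf{fr})$ |
| SRA | $\mathsf{acy}(\mathsf{hb}\cup\mathsf{mo})$, read coherence, atomicity |
| RA | $\mathsf{irr}(\mathsf{hb})$, write coherence, read coherence, atomicity |
| WRA | $\mathsf{irr}(\mathsf{hb})$, $\mathsf{irr}(\mathsf{hb}_{\rm loc};[\mathsf{Wr}];\mathsf{hb};\mathsf{rf}^{-1})$, weak atomicity |

The model $\mathsf{MM}^{\setminus\mathtt{rmw}}$ is the restriction of $\mathsf{MM}$ to graphs without RMWs.

### 2.3 Programs

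A program $\mathsf P$ gives each thread a finite labeled transition system. The *language* of a thread is the set of label sequences of runs from its initial state. It is regular and prefix-closed. A graph *follows* $\mathsf P$ if the labels of each thread, in $\mathsf{po}$ order, form a word of that thread's language.

We write $[\![\mathsf P]\!]_{\mathsf{MM}}$ for the class of $\mathsf{MM}$-consistent rf-graphs that follow $\mathsf P$. The program is *rf-robust* against $\mathsf{MM}$ if $[\![\mathsf P]\!]_{\mathsf{MM}}=[\![\mathsf P]\!]_{\mathsf{SC}}$. Given one target state per thread, *state reachability* asks whether some graph in $[\![\mathsf P]\!]_{\mathsf{MM}}$ can lead every thread to its target.

## 3 The Word Encoding of Executions

In this section we define our substitute for SC, and show that the graphs satisfying it are words.

**Fresh graphs.** The *local from-read* relation is

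$$\mathsf{lfr}\triangleq(\mathsf{rf}^{-1};\mathsf{po}_{\rm loc};[\mathsf{Wr}])\setminus\mathsf{id}.$$

It leads from a reader to the writers that overwrite its source *in the thread of that source*. A graph is *fresh* if

$$\mathsf{acy}(\mathsf{po}\cup\mathsf{rf}\cup\mathsf{lfr}).$$

This condition does not mention $\mathsf{mo}$.

**Lemma 1.** *Every SC-consistent graph is fresh.*

*Proof.* Let $\mathsf{mo}$ witness consistency. Since $\mathsf{po}\cup\mathsf{mo}$ is acyclic, $\mathsf{mo}$ agrees with $\mathsf{po}$ on writers of the same thread and register. Hence $\mathsf{lfr}\subseteq\mathsf{fr}$. ∎

The converse fails. If two threads each write $x$ once and then read the other's write, the graph is fresh but not SC-consistent.

**Words.** Let $\Gamma\triangleq\mathsf{Lab}\times(\mathsf{Tid}\cup\{\bot\})$, and call the second component of a letter its *tag*. A word $u\in\Gamma^*$ defines a structure $G(u)$ whose events are the positions of $u$, with their labels and the following edges.

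- $\mathsf{sb}(i,j)$ holds if $i$ is the last position before $j$ in the thread of $j$.
- $\mathsf{rf}(i,j)$ holds if $j$ is a reader with tag $t\in\mathsf{Tid}$, and $i$ is the last position before $j$ that is a writer of thread $t$ on the register of $j$.

A graph is *encodable* if it equals some $G(u)$. It is *nearly encodable* if it is obtained from some $G(u)$ by adding at most one $\mathsf{rf}$-edge.

**Lemma 2.** *Every fresh graph is encodable.*

*Proof.* List the events in a total order extending $\mathsf{po}\cup\mathsf{rf}\cup\mathsf{lfr}$. Tag each event with the thread of its source, or with $\bot$ if it has none. The resulting word defines the correct $\mathsf{sb}$.

If $w\xrightarrow{\mathsf{rf}}r$, then $w$ is listed before $r$. Every later writer with the thread and register of $w$ is either $r$ itself or an $\mathsf{lfr}$-successor of $r$, so none is listed between $w$ and $r$. Thus the word also defines the correct $\mathsf{rf}$. ∎

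## 4 The MSO Axiomatization of Memory Models

We now transfer MSO from graphs to words (Section 4.1), express the weak models in it (Section 4.2), and show that SC itself cannot be expressed (Section 4.3).

### 4.1 MSO over Graphs and Words

MSO formulas over graphs quantify over events and sets of events. Their atoms are equality, membership, label tests, $\mathsf{sb}$ and $\mathsf{rf}$. A class of graphs is *definable* if some sentence holds in exactly those graphs that belong to it. *MSO reachability* asks whether some graph in $[\![\mathsf P]\!]_{\mathsf{MM}}$ satisfies a given sentence $\varphi$.

Definable relations are closed under Boolean operations, composition and inverse. They are also closed under transitive closure: $(a,b)\in R^+$ iff $b$ lies in every $R$-closed set containing the $R$-successors of $a$. Hence $\mathsf{irr}(R)$ and $\mathsf{acy}(R)$ are MSO sentences whenever $R$ is built from the atoms by these operations. In particular, freshness is defined by a sentence $\Phi_{\rm fresh}$.

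MSO over words has letter tests and the order of positions in place of the graph atoms. The following classical result is the only one that the main proof cites.

**Theorem 3** (Büchi–Elgot–Trakhtenbrot, see [6]). *A language of finite words is MSO-definable iff it is regular, and both translations are effective. In particular, MSO satisfiability over finite words is decidable.*

**Lemma 4.** *Given a sentence $\psi$, it is decidable whether some nearly encodable graph satisfies $\psi$.*

*Proof.* Conjoin $\psi$ with the first-order requirements on $\mathsf{rf}$ from Section 2.1. The two relations of $G(u)$ are defined by first-order formulas $\sigma(i,j)$ and $\rho(i,j)$ over $u$. Replace $\mathsf{sb}(i,j)$ by $\sigma(i,j)$, and replace $\mathsf{rf}(i,j)$ by $\rho(i,j)\lor(i\in A\land j\in B)$. Quantify $A$ and $B$ existentially over sets of size at most one, and apply Theorem 3. ∎

### 4.2 The Definability of RA, $\mathsf{SRA}^{\setminus\mathtt{rmw}}$ and WRA

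The only obstacle to definability is the quantification over $\mathsf{mo}$. As in [9, 14, 16], we remove it by keeping only the orderings that coherence forces.

**Families.** Let ${\sim}\triangleq(\mathsf{rf}\cup\mathsf{rf}^{-1})^*$, and call its classes *families*. Let $V\supseteq\mathsf{rf}$ be an acyclic relation on the events. We take $V=\mathsf{hb}$ everywhere except in Appendix C. A modification order is *$V$-coherent* if it satisfies atomicity, and satisfies write and read coherence with $V$ in place of $\mathsf{hb}$. Define

$$\mathsf{wb}\triangleq([\mathsf{Wr}];V_{\rm loc};{\sim};[\mathsf{Wr}])\setminus{\sim}.$$

Thus a writer that $V$-precedes some member of another family on its register is placed before all writers of that family.

**Lemma 5.** *A graph has a $V$-coherent modification order iff it satisfies (i) weak atomicity, (ii) $\mathsf{irr}(\mathsf{rf}^+;[\mathsf{Wr}];V;\mathsf{rf}^{-1})$, and (iii) $\mathsf{acy}(\mathsf{wb})$. Every such order contains $\mathsf{wb}$.*

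The order is obtained by sorting the families along $\mathsf{wb}$. Appendix A.1 proves this lemma and the following consequence.

**Lemma 6.** *For $\mathsf{MM}\in\{\mathsf{RA},\mathsf{SRA}^{\setminus\mathtt{rmw}},\mathsf{WRA}\}$, the class of $\mathsf{MM}$-consistent graphs is definable. For every definable model $\mathsf{MM}$ and program $\mathsf P$, one can compute a sentence defining $[\![\mathsf P]\!]_{\mathsf{MM}}$, and state reachability is a special case of MSO reachability.*

### 4.3 The Non-Definability of SC, TSO, PSO and SRA

The next theorem explains why we work with freshness instead of SC. In [9], non-definability is derived from the assumption that Orthogonal Vectors has no linear-time algorithm.

**Theorem 7.** *With at least four threads and two registers, the class of consistent rf-graphs is not definable for any of $\mathsf{SC}^{\setminus\mathtt{rmw}}$, $\mathsf{TSO}^{\setminus\mathtt{rmw}}$, $\mathsf{PSO}^{\setminus\mathtt{rmw}}$ and $\mathsf{SRA}$.*

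The proof, in Appendix A.2, gives words $\alpha\beta^j\gamma^k\delta$ whose graphs are consistent for $k=j$ and inconsistent for $k>j$.

## 5 Reads-From Robustness

We now combine the preceding lemmas into the dichotomy.

### 5.1 Reads-From Robustness and Reachability

**Incremental classes.** A class $\mathcal C$ of graphs is *incremental* if every nonempty $G\in\mathcal C$ is obtained from some $G'\in\mathcal C$ by appending one event to a thread and then adding at most one $\mathsf{rf}$-edge.

**Lemma 8.** *There is an algorithm that takes a sentence $\Phi$ defining an incremental class $\mathcal C$, and decides whether all graphs in $\mathcal C$ are fresh. If they are, it also decides, for any sentence $\varphi$, whether some graph in $\mathcal C$ satisfies $\varphi$.*

*Proof.* Suppose that some graph in $\mathcal C$ is not fresh, and take such a graph $G$ with the fewest events. It is nonempty, so it is obtained from a smaller $G'\in\mathcal C$ as above. By minimality $G'$ is fresh, so $G'=G(u)$ for some word $u$ by Lemma 2. Append to $u$ the label of the new event, with tag $\bot$. The resulting word defines $G$ up to at most one missing $\mathsf{rf}$-edge, so $G$ is nearly encodable.

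Hence all graphs in $\mathcal C$ are fresh iff no nearly encodable graph satisfies $\Phi\land\neg\Phi_{\rm fresh}$, which Lemma 4 decides. If they are all fresh, then they are all encodable by Lemma 2, and Lemma 4 applied to $\Phi\land\varphi$ answers the second question. ∎

**Contiguity.** Following [9], a model $\mathsf{MM}$ is *$(\mathsf{sb}\cup\mathsf{rf})$-contiguous* if its consistent rf-graphs satisfy $\mathsf{irr}(\mathsf{hb})$, and every class $[\![\mathsf P]\!]_{\mathsf{MM}}$ is closed under deleting an $\mathsf{hb}$-maximal event.

RA, $\mathsf{SRA}^{\setminus\mathtt{rmw}}$ and WRA have this property. An $\mathsf{hb}$-maximal event is last in its thread and is the source of no event, so deleting it leaves an rf-graph that follows $\mathsf P$. If we restrict $\mathsf{mo}$ to the remaining events, every relation in the axioms can only shrink, so consistency is preserved.

We arrive at the main theorem of [9].

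**Theorem 9.** *Let $\mathsf{MM}$ be $\mathsf{RA}$, $\mathsf{SRA}^{\setminus\mathtt{rmw}}$, $\mathsf{WRA}$, or any other definable $(\mathsf{sb}\cup\mathsf{rf})$-contiguous model. There is an algorithm that, on every program $\mathsf P$, either (i) solves state and MSO reachability for $\mathsf P$ under $\mathsf{MM}$, or (ii) correctly reports that $\mathsf P$ is not rf-robust against $\mathsf{MM}$.*

*Proof.* The class $[\![\mathsf P]\!]_{\mathsf{MM}}$ is definable by Lemma 6. It is incremental by contiguity, since an $\mathsf{hb}$-maximal event is incident to at most one $\mathsf{rf}$-edge. Apply Lemma 8. If all graphs in the class are fresh, we obtain (i). Otherwise, by Lemma 1, the class contains a graph that is not SC-consistent, and we obtain (ii). ∎

Appendix C shows that the theorem applies to RC20. A variant in [9] replaces contiguity by a hypothesis about treewidth. Appendix B.1 derives that variant from freshness too, using Courcelle's theorem but not [3, 4].

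### 5.2 Observational Reads-From Robustness

**Augmented programs.** The observational setting of [9], which builds on [18], adds local labels $\mathtt{error}(t)$ and $\mathtt{ck}(t,x)$. A read of $x$ by $t$ is *used* if a check $\mathtt{ck}(t,x)$ follows it in $t$ with no reader of $x$ in between. A program is *augmented* if

1. every thread begins by writing to every register, and
2. the language of every thread is closed under changing the value of an unused read.

Such a program is *observationally rf-robust* against $\mathsf{MM}$ if every graph in $[\![\mathsf P]\!]_{\mathsf{MM}}$ agrees with some graph in $[\![\mathsf P]\!]_{\mathsf{SC}}$, up to the values and sources of unused reads.

As in [9], we drop the $\mathsf{rf}$-edges into unused reads. The resulting class is still incremental, so Lemma 8 applies unchanged. Appendix B.2 gives the proof.

**Theorem 10.** *Let $\mathsf{MM}\in\{\mathsf{RA},\mathsf{SRA}^{\setminus\mathtt{rmw}},\mathsf{WRA}\}$. There is an algorithm that, on every augmented program $\mathsf P$, either (i) decides whether some graph in $[\![\mathsf P]\!]_{\mathsf{MM}}$ contains an $\mathtt{error}$ event, or (ii) correctly reports that $\mathsf P$ is not observationally rf-robust against $\mathsf{MM}$.*

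## 6 Related Work

**MSO and treewidth.** The closest work is [9]. The statements of Theorems 9 and 10 are due to it, as is the plan of testing a necessary condition for SC that also makes verification decidable. What is new here is the choice of freshness as that condition, with its word encoding. Both algorithms solve reachability for every rf-robust program. On other programs they may take different branches, and neither decides rf-robustness itself.

**Robustness.** Examining a smallest violation is a standard technique for execution-graph robustness, where $\mathsf{mo}$ is part of the execution [7, 15]. Conrado, Spengler, Atig and Pavlogiannis [10] recently combined it with word automata for path decompositions. They place that problem in PSPACE for all prefix-closed models definable in Kleene Algebra with Tests. Theorem 9 addresses a different question, since a program may be rf-robust without being execution-graph robust.

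**Message passing and word encodings.** Freshness is a shared-memory analogue of the acyclicity condition of Lohrey and Muscholl for existentially bounded message sequence charts [17]. Lemma 8 follows the pattern used to decide existential boundedness [12] and synchronizability [5]. Condon and Hu [8] describe constraint graphs by strings in order to verify SC protocols. Lemma 1 rests on the familiar fact that $\mathsf{mo}$ agrees with $\mathsf{po}$ on the writes of one thread, which is also exploited in consistency testing for single-writer registers [13].

**Consistency without a modification order.** Lemma 5 is a compact version of a known characterization. Its relation $\mathsf{wb}$ is a variant of *writes-before* [14, 16] and of the partial modification orders in [9, 20]. For Theorem 7, the proof in [9] goes through a reduction from [19], and we borrow from [9] the idea of turning reads into RMWs for SRA. The counting power of SC, on traces without a given $\mathsf{rf}$, goes back to Alur, McMillan and Peled [2].

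## 7 Conclusion

The dichotomy between verification and reads-from robustness follows from one acyclicity condition and the theory of finite words. A natural next step is to replace the generic translation of Theorem 3 by dedicated automata, in the manner of [10], to obtain tight complexity bounds for state reachability.

## References

1. P. A. Abdulla, J. Arora, M. F. Atig, S. Krishna. Verification of programs under the release-acquire semantics. PLDI 2019.
2. R. Alur, K. McMillan, D. Peled. Model-checking of correctness conditions for concurrent objects. *Information and Computation*, 2000.
3. M. Bojańczyk, M. Pilipczuk. Definability equals recognizability for graphs of bounded treewidth. LICS 2016.
4. M. Bojańczyk, M. Pilipczuk. Optimizing tree decompositions in MSO. STACS 2017.
5. B. Bollig, C. Di Giusto, A. Finkel, L. Laversa, E. Lozes, A. Suresh. A unifying framework for deciding synchronizability. CONCUR 2021.
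6. J. R. Büchi. Weak second-order arithmetic and finite automata. *Z. Math. Logik Grundlagen Math.*, 1960.
7. S. Burckhardt, M. Musuvathi. Effective program verification for relaxed memory models. CAV 2008.
8. A. Condon, A. Hu. Automatable verification of sequential consistency. *Theory of Computing Systems*, 2003.
9. G. K. Conrado, A. Pavlogiannis. An MSO framework for weak-memory verification and robustness. arXiv:2606.20134, 2026.
10. G. K. Conrado, S. Spengler, M. F. Atig, A. Pavlogiannis. A unifying metatheorem on weak-memory robustness. arXiv:2611.22663, 2026.
11. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic*. Cambridge University Press, 2012.
12. B. Genest, D. Kuske, A. Muscholl. On communicating automata with bounded channels. *Fundamenta Informaticae*, 2007.
13. R. Govind, S. Krishna, S. Sil, B. Srivathsan. Complexity of consistency testing for the release-acquire semantics. arXiv:2604.09589, 2026.
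14. M. Kokologiannakis, A. Raad, V. Vafeiadis. Model checking for weakly consistent libraries. PLDI 2019.
15. O. Lahav, R. Margalit. Robustness against release/acquire semantics. PLDI 2019.
16. O. Lahav, V. Vafeiadis. Owicki-Gries reasoning for weak memory models. ICALP 2015.
17. M. Lohrey, A. Muscholl. Bounded MSC communication. *Information and Computation*, 2004.
18. R. Margalit, O. Lahav. Verifying observational robustness against a C11-style memory model. POPL 2021.
19. U. Mathur, A. Pavlogiannis, M. Viswanathan. The complexity of dynamic data race prediction. LICS 2020.
20. H. C. Tunç, P. A. Abdulla, S. Chakraborty, S. Krishna, U. Mathur, A. Pavlogiannis. Optimal reads-from consistency checking for C11-style memory models. PLDI 2023.

## A Proofs of Section 4

### A.1 Proofs of Section 4.2

*Proof of Lemma 5.* Let $\mathsf{mo}$ be $V$-coherent. Since $V\supseteq\mathsf{rf}$ is acyclic, write coherence and atomicity make every RMW the immediate $\mathsf{mo}$-successor of its source. This gives (i). It also gives $\mathsf{rf}^+;[\mathsf{Wr}]\subseteq\mathsf{mo}$, so (ii) follows from read coherence. A read is incident to at most one $\mathsf{rf}$-edge, so the writers of a family are connected by edges into RMWs. They therefore form an interval of $\mathsf{mo}$.

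Now let $a\xrightarrow{\mathsf{wb}}b$, with $a\xrightarrow{V}c\sim b$. Let $c'$ be $c$ if $c$ is a writer, and the source of $c$ otherwise. Then $c'$ and $b$ lie in one such interval, and $a$ lies outside it. An edge $c'\xrightarrow{\mathsf{mo}}a$ would violate write or read coherence, so $a$ precedes the interval. Thus $\mathsf{wb}\subseteq\mathsf{mo}$, which gives (iii).

Conversely, assume (i)–(iii). Since $\mathsf{rf}$ is acyclic and sources are unique, (i) implies that the writers of each family form a single $\mathsf{rf}$-path. A writer with a $\mathsf{wb}$-edge into a family has such an edge to every writer of that family, so a cycle among families would give a cycle in $\mathsf{wb}$. By (iii), we can therefore sort the families topologically along $\mathsf{wb}$. Define $\mathsf{mo}$ on each register by concatenating its paths in this order. Every RMW immediately follows its source, so atomicity holds.

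A violation of write or read coherence has the form $a\xrightarrow{\mathsf{mo}}b\xrightarrow{V}c$, where $c=a$ or $a\xrightarrow{\mathsf{rf}}c$. If $a\not\sim b$, then $b\xrightarrow{\mathsf{wb}}a$, contrary to the sorting. If $a\sim b$, then $a\xrightarrow{\mathsf{rf}^+}b$. In that case $c=a$ contradicts the acyclicity of $V$, and $a\xrightarrow{\mathsf{rf}}c$ contradicts (ii). ∎

*Proof of Lemma 6.* By Section 4.1, it suffices to state each model without $\mathsf{mo}$.

- The axioms of WRA already have this form.
- RA is $\mathsf{irr}(\mathsf{hb})$ together with (i)–(iii) of Lemma 5 for $V=\mathsf{hb}$.
- A graph without RMWs is SRA-consistent iff $\mathsf{acy}(\mathsf{hb}\cup\mathsf{wb})$. Indeed, a witness for SRA is $\mathsf{hb}$-coherent, so it contains $\mathsf{wb}$. Conversely, a total order extending $\mathsf{hb}\cup\mathsf{wb}$ induces an $\mathsf{mo}\supseteq\mathsf{wb}$ with $\mathsf{acy}(\mathsf{hb}\cup\mathsf{mo})$. Atomicity is vacuous. Distinct writes lie in distinct families, so $a\xrightarrow{\mathsf{mo}}b\xrightarrow{\mathsf{hb}}c$ with $a\xrightarrow{\mathsf{rf}}c$ would give $b\xrightarrow{\mathsf{wb}}a$, which is impossible.

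For the program, Theorem 3 turns the language of each thread into a sentence over words. Restrict its quantifiers to the events of that thread, and interpret the order as $\mathsf{po}$. The conjunction of these sentences says that a graph follows $\mathsf P$. Adding consistency and the requirement that every read has a source defines $[\![\mathsf P]\!]_{\mathsf{MM}}$. The same construction, with each thread's target as its only accepting state, gives a sentence $\varphi$ for state reachability. ∎

### A.2 Proof of Theorem 7

We need only two properties of TSO and PSO, both immediate from their axioms [9, Section 2.2] and also true of SC. First, they allow every SC-consistent graph without RMWs. Second, they forbid cycles in the relation $D$ formed by the $\mathsf{po}$-edges that leave a read, and the $\mathsf{rf}$-, $\mathsf{mo}$- and $\mathsf{fr}$-edges between different threads. For SRA, we instead take $D=\mathsf{hb}\cup\mathsf{mo}$.

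**The words.** Use threads $a,c,b_0,b_1$, registers $x_0,x_1$, and a single value. Subscripts of $b$ and $x$ are taken modulo 2. For $j,k\ge1$, consider the sequence

$$w_0\,p_0\;\cdot\;\prod_{i=0}^{2j-1}(w_{i+1}\,q_{i+1}\,r_i)\;\cdot\;\prod_{i=0}^{2k-1}(w'_i\,p_{i+1})\;\cdot\;s\,r_{2j},$$

whose events are as follows.

- The events $w_i$ and $w'_i$ are writes to $x_i$, by threads $a$ and $b_i$ respectively.
- The events $q_i$, $r_i$ and $s$ are reads by thread $c$. Both $q_i$ and $r_i$ read from $w_i$, and $s$ reads from $w'_{2k-1}$. For SRA, each $r_i$ is an RMW instead.
- The event $p_i$ is a read by thread $b_i$. Its source is $w_0$ if $i=0$, and $w'_{i-1}$ otherwise.

Tag each reader with the thread of its source. The resulting word encodes the rf-graph just described. Inside each product, the letters depend only on the parity of $i$, so the word has the form $\alpha\beta^j\gamma^k\delta$ for fixed $\alpha,\beta,\gamma,\delta$.

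**The case $k=j$.** Merge the two products into $\prod_i(w_{i+1}\,q_{i+1}\,r_i\,w'_i\,p_{i+1})$. This preserves the order within each thread, and every reader now reads from the latest writer on its register. So the graph is SC-consistent, and hence consistent in the model at hand.

**The case $k>j$.** Suppose that some $\mathsf{mo}$ witnesses consistency, and write $\prec$ for the strict order $D^+$. If $w_i\prec w'_i$, then $w_i\xrightarrow{\mathsf{mo}}w'_i$, and therefore $r_i\prec w'_i$. The last step is an $\mathsf{fr}$-edge or, for SRA, an $\mathsf{mo}$-edge forced by atomicity.

We have $w_0\prec p_0\prec w'_0$. For $i<2j$, the relation $r_i\prec w'_i$ yields

$$w_{i+1}\prec q_{i+1}\prec r_i\prec w'_i\prec p_{i+1}\prec w'_{i+1}.$$

By induction, $r_{2j}\prec w'_{2j}$. But $w'_{2j}\prec p_{2j+1}\prec\dots\prec w'_{2k-1}\prec s\prec r_{2j}$, a contradiction.

**Pumping.** If consistency were definable, then substituting $\sigma$ and $\rho$ as in Lemma 4 would give, by Theorem 3, a finite automaton that accepts $\alpha\beta^j\gamma^k\delta$ exactly when its graph is consistent. Take $k=j$ larger than the number of states. Pumping a block of copies of $\gamma$ gives an accepted word with $k>j$, which is impossible. ∎

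## B Proofs of Section 5

### B.1 Treewidth-Contiguous Models

Let $\mathsf{tw}(G)$ be the treewidth of $\langle E,\mathsf{sb}\cup\mathsf{rf}\rangle$. In [9], a model is called *$\ell$-tw-contiguous* if, whenever $G\in[\![\mathsf P]\!]_{\mathsf{MM}}$ has $\mathsf{tw}(G)\ge\ell$, some $G'\in[\![\mathsf P]\!]_{\mathsf{MM}}$ has $\mathsf{tw}(G)-\ell\le\mathsf{tw}(G')<\mathsf{tw}(G)$. Only in this subsection do we use Courcelle's theorem [11]: given $k$ and an MSO sentence, it is decidable whether some graph of treewidth at most $k$ satisfies the sentence.

**Lemma 11.** *The conclusion of Theorem 9 holds for every definable $\ell$-tw-contiguous model.*

*Proof.* An encodable graph has treewidth at most $K=|\mathsf{Tid}|(|\mathsf{Reg}|+1)$. To see this, form a path of bags in which bag $i$ holds position $i$, the last earlier event of each thread, and the last earlier writer of each thread on each register.

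Use Courcelle's theorem to look for a non-fresh graph of treewidth at most $K+\ell$ in $[\![\mathsf P]\!]_{\mathsf{MM}}$. If one exists, $\mathsf P$ is not rf-robust by Lemma 1. Otherwise, by Lemma 2, no graph in the class has treewidth in $\{K+1,\dots,K+\ell\}$. None has a larger treewidth either, since contiguity would fail at the least such value. Courcelle's theorem with bound $K$ then solves reachability. ∎

### B.2 Proof of Theorem 10

Let $\mathcal C$ be the class of $\mathsf{MM}$-consistent graphs that follow $\mathsf P$ and in which a read has a source iff it is used. Being used is expressible in terms of $\mathsf{po}$, so $\mathcal C$ is definable as in Lemma 6. Deleting $\mathsf{rf}$-edges into reads preserves both consistency and freshness, because all the relations involved shrink.

**The class is incremental.** Delete an $\mathsf{hb}$-maximal event $e$ from a nonempty $H\in\mathcal C$. If $e$ is not a check, the remaining reads keep their status. If $e$ is a check, it has no $\mathsf{rf}$-edge, and at most one read becomes unused. We then delete the edge into that read as well. In both cases we obtain a member of $\mathcal C$ and lose at most one $\mathsf{rf}$-edge.

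**Completion.** Every $H\in\mathcal C$ can be turned into a graph of $[\![\mathsf P]\!]_{\mathsf{MM}}$ by choosing values and sources for its unused reads. Fix a witness $\mathsf{mo}$ for $H$. For each unused read $r$, consider the writers on its register that $\mathsf{hb}$-precede it. There is at least one, because of the initial writes. Choose one that is $\mathsf{mo}$-maximal among them, or $\mathsf{hb}$-maximal in the case of WRA. Make it the source of $r$, and adjust the value of $r$.

The new edges already lie in $\mathsf{hb}$, so $\mathsf{hb}$ does not change. The only axiom that they could violate is read coherence, or its counterpart in WRA, and maximality rules this out. Since $\mathsf P$ is augmented, the completed graph still follows $\mathsf P$.

**The algorithm.** Apply Lemma 8 to $\mathcal C$, with $\varphi$ stating that an $\mathtt{error}$ event exists. Members of $\mathcal C$ can be completed, and deleting the edges into unused reads maps $[\![\mathsf P]\!]_{\mathsf{MM}}$ into $\mathcal C$. So an $\mathtt{error}$ event occurs in one class iff it occurs in the other. If all members of $\mathcal C$ are fresh, this gives (i).

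Otherwise, some $H\in\mathcal C$ is not fresh. Let $G$ be its completion. Any graph that agrees with $G$ up to the values and sources of unused reads contains all the edges of $H$, so it is not fresh either. By Lemma 1 it is not SC-consistent, which gives (ii). ∎

## C Extension to RC20

In RC20 [18], labels carry access modes, and fences are local events. Let $\mathsf F$ be the set of fences, and let $\mathsf{Rel}$ and $\mathsf{Acq}$ be the events whose mode is at least release and at least acquire, respectively. Put

$$\mathsf{sw}\triangleq[\mathsf{Rel}];([\mathsf F];\mathsf{po})^?;\mathsf{rf}^+;(\mathsf{po};[\mathsf F])^?;[\mathsf{Acq}],\qquad \mathsf{hb}_{\rm RC}\triangleq(\mathsf{po}\cup\mathsf{sw})^+.$$

As formulated in [9], the axioms are $\mathsf{irr}(\mathsf{hb})$, atomicity, $\mathsf{irr}(\mathsf{mo};\mathsf{rf}^?;\mathsf{hb}_{\rm RC}^?)$ and $\mathsf{irr}(\mathsf{rf}^{-1};\mathsf{mo};\mathsf{rf}^?;\mathsf{hb}_{\rm RC})$.

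Take $V=\mathsf{rf}\cup(\mathsf{rf}^?;\mathsf{hb}_{\rm RC})$. Then $V\subseteq\mathsf{hb}$, so the first axiom makes $V$ acyclic. The third axiom is equivalent to $\mathsf{irr}(\mathsf{mo};V)$. The fourth is equivalent to $\mathsf{irr}(\mathsf{mo};V;\mathsf{rf}^{-1})$, because $\mathsf{mo};\mathsf{rf};\mathsf{rf}^{-1}\subseteq\mathsf{mo}$ is always irreflexive.

Thus a graph is RC20-consistent iff $\mathsf{hb}$ is irreflexive and a $V$-coherent order exists, which is definable by Lemma 5. All these relations shrink when an $\mathsf{hb}$-maximal event is deleted, so RC20 is contiguous and Theorem 9 applies to it. We do not treat the observational variant for RC20.
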